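\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\calL}{\mathcal L}
\newcommand{\ph}{\varphi}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Short Proofs of VC Density Bounds]{Short Proofs of VC Density Bounds in Weakly O-minimal and $P$-minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko that a formula with $n$ parameter variables has shatter function $O(t^n)$ in a weakly o-minimal theory, and $O(t^{2n-1})$ in the $p$-adic field. Both are deduced from one inequality. In the $p$-adic case we use explicit test points and need no cell decomposition.
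\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
In a structure without the independence property, a definable family of sets cuts out only polynomially many subsets of a finite set; see Laskowski~\cite{L}. The exponent of this growth is the VC~density of the family. Karpinski and Macintyre~\cite{KM} bounded it linearly in the number of parameters for certain o-minimal structures, and raised the same problem for the $p$-adic numbers. Arbitrary o-minimal structures were treated by Wilkie (unpublished) and by Johnson and Laskowski~\cite{JL}. Aschenbrenner, Dolich, Haskell, Macpherson and Starchenko~\cite{ADHMS} extended the bound to weakly o-minimal theories and solved the $p$-adic problem.

In this paper we give simpler proofs of the two main theorems of \cite{ADHMS}, in their full generality. We begin by recalling the definitions and the statements.

\subsection{VC density of formulas}
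Let $\mathbf M$ be an infinite structure and $\ph(x;y)$ a formula with a tuple $x$ of \emph{object} variables and a tuple $y$ of \emph{parameter} variables. For $A\subseteq M^{\abs x}$ and $b\in M^{\abs y}$ we call
$$\ph(A;b):=\{a\in A:\mathbf M\models\ph(a;b)\}$$
a \emph{trace} of $\ph$ on $A$. The \emph{shatter function} $\pi_\ph(t)$ is the largest number of traces of $\ph$ on a $t$-element set. The \emph{VC~density} of $\ph$ is the infimum of all $r\geq0$ with $\pi_\ph(t)=O(t^r)$.

\subsection{Uniform bounds on VC density}
A theory of linearly ordered structures is \emph{weakly o-minimal} if every definable subset of each of its models is a finite union of convex sets. The first result is \cite[Theorem~1.1]{ADHMS}:

\begin{theorem}\label{thm:wom}
If $\Th(\mathbf M)$ is weakly o-minimal, then $\pi_\ph(t)=O(t^n)$ for every formula $\ph(x;y)$ with $\abs y=n$.
\end{theorem}

The formula $x=y_1\vee\dots\vee x=y_n$ shows that the exponent cannot be lowered. The second result is \cite[Theorem~1.2]{ADHMS}:

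\begin{theorem}\label{thm:padic}
If $\mathbf M=\bQ_p$, in Macintyre's language, then $\pi_\ph(t)=O(t^{2n-1})$ for every formula $\ph(x;y)$ with $\abs y=n\geq1$.
\end{theorem}

As in \cite{ADHMS}, the first theorem extends to weakly quasi-o-minimal theories and the second to $P$-minimal theories with definable Skolem functions (Theorems~\ref{thm:wqom} and~\ref{thm:Pmin}). We do not improve the exponent $2n-1$, which to our knowledge remains the best known.

\medskip

Both proofs go as follows. Given a trace on $A$, we move the last parameter, without changing the trace, to a position described by the other parameters and $d$ points of $A$. This removes one parameter at the cost of a factor $O(\abs A^d)$. In a weakly o-minimal theory we move to the right as far as we can, and $d=1$. In $\bQ_p$ we move to a point $c+\lambda(c'-c)$, where $c$ and $c'$ each depend on one point of $A$ and $\lambda$ lies in a fixed finite set of rationals; here $d=2$.

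\subsection{Earlier proofs}
In \cite{ADHMS}, Theorem~\ref{thm:wom} is obtained by passing to dual types, writing formulas as Boolean combinations of initial segments, constructing uniform definitions of types for families of finite breadth, and composing these definitions. Our proof keeps the underlying choice of the first cut, and replaces these steps by one formula and one count. The form of the induction goes back to \cite[Lemma~2.6]{G1} and \cite[Theorem~5.7]{ADHMS}. Guingona~\cite[Section~3]{G2} sketches another proof, which counts changes in a varying forest of definable sets. The distal cell decompositions of Anderson~\cite{A} give the larger exponents $2n-1$ and $3n-2$ in the two theorems.

The larger saving is in Theorem~\ref{thm:padic}. Its proof in \cite[Section~7]{ADHMS} uses a second counting theorem for ``coherent'' definitions of types, cell decomposition \cite{Denef,Mourgues}, and a case analysis of cells relative to a graph of balls. We replace these by the same count as before and two elementary lemmas about $\bQ_p$. The step of multiplying the displacement from a center by a $k$th power is taken from that case analysis. Substituting finitely many test points built from pairs of centers is a method from quantifier elimination for linear formulas; see Weispfenning~\cite{W} and Loos and Weispfenning~\cite{LW}. Lemma~\ref{lem:centers} is a weak one-variable form of Denef's cell decomposition \cite{Denef} (compare also \cite{CL}), which we prove directly.

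\subsection{Organization of the paper}
Section~\ref{sec:count} contains the counting argument. It is applied to ordered structures in Section~\ref{sec:wom} and to $P$-minimal fields in Section~\ref{sec:Pmin}. The last two sections are independent of each other.

\subsection{Notations and conventions}
Formulas have no parameters from the structure, whereas definable sets may have them. The letters $u$, $w$ denote single variables and also their values. The constants in $O(\,\cdot\,)$ depend only on the formula and the structure. Results in \cite{ADHMS} are numbered as in the arXiv version of September~2011.

\section{Eliminating a Parameter Variable}\label{sec:count}

\noindent
In this section we prove the inequality behind both theorems, and then relate it to the $\VC d$ property of \cite{ADHMS}. Throughout, $\mathbf M$ is an infinite structure.

\subsection{Reducible formulas}
We single out the last parameter variable and call it $u$. The tuple $y$ of remaining parameter variables may be empty.

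\begin{definition}\label{def:red}
A formula $\ph(x;y,u)$ is \emph{$d$-reducible} if there are finitely many formulas $\psi_i(x,z_1,\dots,z_d;y)$, with $\abs{z_j}=\abs x$, such that for every finite non-empty $A\subseteq M^{\abs x}$ and all $b\in M^{\abs y}$, $u\in M$, there are $i$ and $a_1,\dots,a_d\in A$ with
$$\ph(A;b,u)=\psi_i(A,a_1,\dots,a_d;b).$$
\end{definition}

\begin{proposition}\label{prop:count}
Suppose every formula $\ph(x;y,u)$ is $d$-reducible.
\begin{enumerate}
\item Every formula with $n$ parameter variables has shatter function $O(t^{dn})$.
\item If every formula with one parameter variable has shatter function $O(t^r)$, then every formula with $n\geq1$ parameter variables has shatter function $O(t^{d(n-1)+r})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\abs A=t$. For each $i$ and each of the $t^d$ tuples $\bar a\in A^d$, the sets $\psi_i(A,\bar a;b)$ correspond to the traces of $\psi_i$ on the $t$-element set $A\times\{\bar a\}$. Hence
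\begin{equation}\label{eq:count}
\pi_\ph(t)\leq t^d\sum_i\pi_{\psi_i}(t).
\end{equation}
Each $\psi_i$ has one parameter variable fewer than $\ph$. Now use induction on $n$, starting from $n=0$ (where there is only one trace) for (1), and from $n=1$ for (2).
\end{proof}

\subsection{Relationship to the $\VC d$ property}\label{sec:VCd}
This subsection is not needed for Theorems~\ref{thm:wom} and~\ref{thm:padic}. All our definitions and proofs apply unchanged to a finite tuple $\Delta$ of formulas in place of $\ph$: one reads ``truth value'' and ``trace'' as tuples indexed by $\Delta$, and lets each $\psi_i$ be such a tuple. The number of traces on $A$ is then the number of $\Delta$-types over $A$. So our bounds also hold for finite sets of formulas, which is how they are stated in \cite[Theorems~6.1 and~7.2]{ADHMS}.

In this language, the $\VC d$ property says that every tuple $\Delta(x;u)$ is $d$-reducible. It implies that every tuple $\Delta(x;y,u)$ is $d$-reducible: regard $y$ as part of the object variables, and replace $A$ by $A\times\{b\}$. Applying Definition~\ref{def:red} $n$ times then describes each trace by $dn$ points of $A$, which is \cite[Theorem~5.7]{ADHMS}. Part~(2) of Proposition~\ref{prop:count} is \cite[Theorem~7.1]{ADHMS}, with the \emph{strong} $\VC d$ property assumed there weakened to the $\VC d$ property.

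\section{Weakly O-minimal Theories and Variants}\label{sec:wom}

\noindent
In this section $\mathbf M$ is an infinite linearly ordered structure. We prove Theorem~\ref{thm:wom}, and then extend it to weakly quasi-o-minimal theories.

\subsection{Weakly o-minimal theories}
By Proposition~\ref{prop:count}(1), Theorem~\ref{thm:wom} follows from:

\begin{proposition}\label{prop:wom}
If $\Th(\mathbf M)$ is weakly o-minimal, then every formula $\ph(x;y,u)$ is $1$-reducible.
\end{proposition}

\begin{proof}
The \emph{pieces} of $(a,b)$ are the maximal convex subsets of $M$ on which the truth value of $\ph(a;b,\cdot\,)$ is constant. By weak o-minimality and compactness, their number is at most some $N$ independent of $(a,b)$. For $1\leq i\leq N$ let $\theta_i(x,y,u)$ express that $u$ lies in the $i$th piece of $(x,y)$, that is, that a longest increasing sequence which ends in $u$ and changes truth value at each step has $i$ terms. Put
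$$\psi_i(x,z;y):=\exists u\,\Big(\theta_i(z,y,u)\wedge\forall w\geq u\,\big(\theta_i(z,y,w)\to\ph(x;y,w)\big)\Big).$$
This says that $\ph(x;y,\cdot\,)$ holds on a non-empty final segment of the $i$th piece of $(z,y)$.

Let $A$, $b$, $u$ be given, and for $a\in A$ let $I_a$ be the piece of $(a,b)$ containing $u$. The sets $I_a\cap[u,+\infty)$ are initial segments of $[u,+\infty)$, so one of them, say $J=I_{a_1}\cap[u,+\infty)$, is contained in all the others. For every $a\in A$ the truth value of $\ph(a;b,\cdot\,)$ is constant on $J$, and $J$ is a final segment of $I_{a_1}$ containing $u$. So if $I_{a_1}$ is the $i$th piece of $(a_1,b)$, then $\ph(A;b,u)=\psi_i(A,a_1;b)$.
\end{proof}

\subsection{Weakly quasi-o-minimal theories}
A theory is \emph{weakly quasi-o-minimal} if every definable subset of each of its models is a Boolean combination of finitely many convex sets and $\emptyset$-definable sets. Presburger arithmetic is an example.

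\begin{theorem}\label{thm:wqom}
Theorem~\ref{thm:wom} also holds if $\Th(\mathbf M)$ is weakly quasi-o-minimal.
\end{theorem}

\begin{proof}
Given $\ph(x;y,u)$, compactness yields $N$ and a finite partition of $M$ into $\emptyset$-definable sets $D$ such that every $(a,b)$ has at most $N$ pieces in each of the ordered sets $D$. Form the formulas $\theta_i$ and $\psi_i$ relative to each $D$, and carry out the preceding proof in the set $D$ which contains $u$.
\end{proof}

\section{$P$-minimal Theories}\label{sec:Pmin}

\noindent
In this section we prove Theorem~\ref{thm:padic} in a more general form. Macintyre's language $\calL_p$ consists of the language of rings and predicates $P_j$ ($j\geq2$) for the sets of $j$th powers. A theory containing the $\calL_p$-theory of $\bQ_p$, possibly in a larger language, is \emph{$P$-minimal} \cite{HM} if every definable subset of each of its models is defined by a quantifier-free $\calL_p$-formula with parameters. It has \emph{definable Skolem functions} if for each formula $\chi(z,w)$ there is a $\emptyset$-definable function $g$ such that $\exists w\,\chi(z,w)$ implies $\chi(z,g(z))$.

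\begin{theorem}\label{thm:Pmin}
Let $K$ be a model of a $P$-minimal theory $T$ with definable Skolem functions. Then $\pi_\ph(t)=O(t^{2n-1})$ for every formula $\ph$ with $n\geq1$ parameter variables.
\end{theorem}

The $\calL_p$-theory of $\bQ_p$ has quantifier elimination (Macintyre~\cite{Mac}) and definable Skolem functions (van den Dries~\cite{vdD}). So Theorem~\ref{thm:padic} is a special case.

\subsection{Centers and test points}
The proof rests on two lemmas, for which we fix $k\geq2$. For $a,a'\in K$ write $a\equiv a'$ if $a'=aw^k$ for some $w\in K^\times$; this equivalence relation respects products. Given a finite set $C\subseteq K$ of \emph{centers}, define
$$u\sim_C u'\quad:\Longleftrightarrow\quad u-c\equiv u'-c\ \text{ for all $c\in C$.}$$

\begin{lemma}\label{lem:centers}
For each $m$ there is an $N$ such that for every $f\in K[U]$ of degree at most $m$ there is a set $C\subseteq K$ with $\abs C\leq N$ and
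$$u\sim_C u'\ \Longrightarrow\ f(u)\equiv f(u')\qquad\text{for all $u,u'\in K$.}$$
\end{lemma}

\begin{lemma}\label{lem:test}
There is a finite set $\Lambda\subseteq\bQ$ with the following property: every finite $C\subseteq K$ with $s=\abs C\geq2$ can be listed as $c_1,\dots,c_s$ so that each $\sim_C$-class contains one of the \emph{test points}
$$c_j+\lambda(c_{j+1}-c_j)\qquad(1\leq j<s,\ \lambda\in\Lambda).$$
\end{lemma}

For fixed $m$ and $N$, respectively $\Lambda$ and $s$, these assertions are sentences in the language of rings. So it suffices to prove them for $K=\bQ_p$. Let $v$ be the $p$-adic valuation and $\abs{a}=p^{-v(a)}$, both extended to an algebraic closure of $\bQ_p$, and put $e:=2v(k)+1$. By Hensel's Lemma every element of $1+p^e\bZ_p$ is a $k$th power, so
\begin{equation}\label{eq:hensel}
\abs{a'-a}\leq p^{-e}\abs a\ \Longrightarrow\ a'\equiv a\qquad(a,a'\in\bQ_p).
\end{equation}

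\begin{proof}[Proof of Lemma~\ref{lem:centers}]
By factoring $f$ and taking the union of the resulting sets of centers, we may assume that $f$ is monic and irreducible of degree $m$. If $f=U-c$, take $C=\{c\}$. Otherwise $\abs f$ attains a positive minimum on $\bQ_p$. After an affine change of variable and rescaling $f$, we may assume that it does so at $0$, and that the roots $\alpha$ of $f$ satisfy $1\leq\abs\alpha<p$. Since the roots are conjugate,
$$\abs{u-\alpha}=\abs{f(u)}^{1/m}\geq\abs{f(0)}^{1/m}=\abs\alpha\geq1\qquad\text{for all $u\in\bQ_p$.}$$
Let $C$ be a set of $p^{2e+2}$ representatives for $p^{-e}\bZ_p$ modulo $p^{e+2}\bZ_p$, with $0\in C$, and suppose $u\sim_Cu'$.

If $\abs u>p^e$, then $f(u)=u^m\prod_\alpha(1-\alpha/u)\equiv u^m$ by \eqref{eq:hensel}. As $u\equiv u'$, we are done if both $\abs u$ and $\abs{u'}$ exceed $p^e$. So assume, by symmetry, that $\abs u\leq p^e$. Then there are $c,c'\in C$ with $v(u-c)=e$ and $v(u-c')=e+1$. If $v(u'-u)<e$ then $v(u'-c)=v(u'-c')$, which is impossible because $\equiv$ preserves valuations modulo $k$. Hence $\abs{u'-u}\leq p^{-e}$, and by \eqref{eq:hensel},
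\[f(u')=f(u)\prod_\alpha\Big(1+\frac{u'-u}{u-\alpha}\Big)\equiv f(u).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $\ell:=k+e$, and let $\Lambda\subseteq\bQ$ be a set of representatives for $p^{-\ell}\bZ_p$ modulo $p^{\ell+e}\bZ_p$ which contains $0$ and $1$. List $C$ in the lexicographic order of $p$-adic expansions, lowest digits first, so that the centers in any ball are consecutive. The centers are themselves test points. So let $u\notin C$, and let $c$ be a center nearest to $u$.

We first move $u$ within its class, keeping $c$ nearest, until
\begin{equation}\label{eq:range}
p^{-\ell}\leq\frac{\abs{u-c}}{\abs{c'-c}}\leq p^{\ell}\qquad\text{for some center $c'\neq c$.}
\end{equation}
Suppose \eqref{eq:range} fails, and let $w=c+p^{\pm k}(u-c)$, with either sign. Then $w-c\equiv u-c$. For each center $c'\neq c$, the distance $\abs{c'-c}$ is either smaller than both $\abs{u-c}$ and $\abs{w-c}$ by a factor of at least $p^e$, or larger than both by such a factor. By \eqref{eq:hensel} we get, respectively,
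$$u-c'\equiv u-c\equiv w-c\equiv w-c'\qquad\text{or}\qquad u-c'\equiv c-c'\equiv w-c',$$
and in both cases $\abs{w-c'}\geq\abs{w-c}$. Thus $w\sim_Cu$, and $c$ is nearest to $w$. Now fix any center other than $c$, and repeat the move which takes $\abs{u-c}$ towards the distance of that center from $c$. Since $k\leq\ell$, we reach \eqref{eq:range} after finitely many moves.

It remains to round $u$ to a test point. Take $c'$ as in \eqref{eq:range} and put $\rho:=\abs{c'-c}$. The centers within distance $\rho$ of $c$ are consecutive and include $c$ and $c'$, so by the ultrametric inequality two of them, $c_j$ and $c_{j+1}$, are at distance exactly $\rho$. Then $(u-c_j)/(c_{j+1}-c_j)$ lies in $p^{-\ell}\bZ_p$. Let $\lambda\in\Lambda$ be its representative, and $u':=c_j+\lambda(c_{j+1}-c_j)$. For every $c''\in C$,
$$\abs{u'-u}\leq p^{-\ell-e}\rho\leq p^{-e}\abs{u-c}\leq p^{-e}\abs{u-c''}.$$
Hence $u'\sim_Cu$ by \eqref{eq:hensel}.
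\end{proof}

\subsection{Proof of Theorem~\ref{thm:Pmin}}
Let $\ph(x;y,u)$ be given. In any model of $T$, each condition $\ph(a;b,u)$ on $u$ is a Boolean combination of conditions $f(u)=0$ and $P_j(f(u))$ with polynomials $f$. Choose $k\geq2$ divisible by all the indices $j$ which occur. By Lemma~\ref{lem:centers} there is, for some $N$, a set $C$ of at most $N$ centers such that
\begin{equation}\label{eq:control}
\text{the truth value of $\ph(a;b,\cdot\,)$ is constant on each $\sim_C$-class.}
\end{equation}
For fixed $k$ and $N$, the existence of such a $C$ is a first-order property of $(a,b)$, and it persists if $N$ is increased or $k$ is replaced by a multiple. By compactness, one pair $(k,N)$ works for all $(a,b)$. Skolem functions then give $\emptyset$-definable functions $\gamma_1(x,y),\dots,\gamma_N(x,y)$ whose values at $(a,b)$ form a set $C$ satisfying \eqref{eq:control}. Increasing $N$, we include the constant functions $0$ and $1$ among them.

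Now let $A\subseteq K^{\abs x}$ have $t\geq1$ elements, let $b\in K^{\abs y}$, and put
$$C:=\{\gamma_i(a,b):a\in A,\ 1\leq i\leq N\},\qquad\text{so that }2\leq\abs C\leq Nt.$$
The trace $\ph(A;b,u)$ depends only on the $\sim_C$-class of $u$, so by Lemma~\ref{lem:test} we may replace $u$ by a test point. Therefore $\ph$ is $2$-reducible, by means of the formulas
$$\psi_{ij\lambda}(x,z_1,z_2;y):=\ph\big(x;y,\ (1-\lambda)\gamma_i(z_1,y)+\lambda\gamma_j(z_2,y)\big)\qquad(1\leq i,j\leq N,\ \lambda\in\Lambda).$$
If $y$ is empty, then $C$ depends only on $A$ and there are at most $\abs\Lambda Nt$ test points, so $\pi_\ph(t)=O(t)$. Proposition~\ref{prop:count}(2), with $d=2$ and $r=1$, completes the proof. \qed

\begin{remark*}
Read for a tuple $\Delta(x;u)$ as in Section~\ref{sec:VCd}, this proof also gives the strong $\VC 2$ property asserted in \cite[Theorem~7.2]{ADHMS}. That property requires each instance of the defining formulas to describe a consistent set of conditions on $u$. Here the conditions are satisfied by the element $(1-\lambda)\gamma_i(a_1)+\lambda\gamma_j(a_2)$ of $K$.
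\end{remark*}

\begin{remark*}
Theorem~\ref{thm:Pmin} applies to the subanalytic expansion of $\bQ_p$, whose theory is $P$-minimal \cite{DHM} and has definable Skolem functions (\cite[3.6]{DD}; see \cite[Remark~7.9]{ADHMS}).
\end{remark*}

\end{document}
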